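\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\bh{\mathbf h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Spreading profile and rate of acceleration]{Sharp spreading profile and rate of acceleration for nonlocal diffusion equations with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Li and Zhou proved that the free boundaries of the nonlocal Fisher-KPP model advance at a finite speed $c_0$ if and only if the kernel has a finite first moment. For every such kernel, we locate the free boundaries up to $o(1)$ and show that the solution converges uniformly to the semi-wave. The reaction term may be of monostable, combustion or bistable type. In particular, $h(t)-c_0t$ converges if and only if the second moment is finite, and otherwise we find its exact asymptotics. When the first moment is infinite, we show that the law behind the known rates of acceleration is false in general, characterise the kernels for which it holds for all values of the boundary coefficient, and find the exact rate for every regularly varying kernel.
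\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behaviour of the problem
\begin{equation}\label{main}
\begin{cases}
\displaystyle u_t=d\int_{g(t)}^{h(t)}J(x-y)u(t,y)\,dy-du+f(u), & t>0,\ g(t)<x<h(t),\\
u(t,g(t))=u(t,h(t))=0, & t>0,\\
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\int_{-\infty}^{g(t)}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
h(0)=-g(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{cases}
\end{equation}
It was proposed by Cao, Du, Li and Li \cite{CDLL} as a nonlocal counterpart of the model of Du and Lin \cite{DL}; see also \cite{CQW} for $f\equiv0$. Here $d,\mu,h_0>0$, the function $u_0$ is continuous, positive in $(-h_0,h_0)$ and zero at $\pm h_0$, and $u$ is extended by $0$ outside $[g(t),h(t)]$. We always assume:
\begin{description}
\item[(J)] $J\in C(\R)\cap L^\infty(\R)$ is even and nonnegative, $J(0)>0$, and $\int_\R J=1$.
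\item[(F)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f'(1)<0$, $f<0$ in $(1,\infty)$, and for some $\theta\in[0,1)$, $f\le0$ in $[0,\theta]$ and $f>0$ in $(\theta,1)$.
\end{description}
Condition {\bf (F)} allows monostable (possibly degenerate), combustion and bistable reactions. Two special cases are
\begin{description}
\item[(F+)] {\bf (F)} holds with $\theta=0$, and $r:=f'(0)>0$;
\item[(KPP)] {\bf (F+)} holds, and $f(u)/u$ is nonincreasing.
\end{description}
By \cite[Theorem 2.1]{CDLL}, \eqref{main} has a unique global solution, and $h$, $-g$ are strictly increasing $C^1$ functions. We say that \emph{spreading happens} if $h(t),-g(t)\to\infty$ and $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$. Under {\bf (KPP)} this is the case, for every $\mu$, if $h_0$ is large \cite{CDLL}. Set
\[
L=h-g,\qquad a(x)=\int_x^\infty J,\qquad A(x)=\int_0^xa,\qquad B(x)=\int_x^\infty a,
\]
so that $h'=\mu\int_g^ha(h-x)u\,dx$ and $-g'=\mu\int_g^ha(x-g)u\,dx$. The relevant threshold condition is
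\begin{description}
\item[(J1)] $\displaystyle A(\infty)=\int_0^\infty xJ(x)\,dx<\infty$.
\end{description}

Suppose that {\bf (KPP)} holds and spreading happens. Du, Li and Zhou \cite[Theorem 1.1]{DLZ} proved that $h(t)/t$ and $-g(t)/t$ tend to a number $c_0>0$ if {\bf (J1)} holds, and to $\infty$ otherwise. The sharpest refinements known to us are due to Du and Ni. We write $\sim$ when the ratio tends to $1$, and $\asymp$ when it stays between positive constants.
\begin{itemize}
\item In \cite{DN0,DN1}, under some further conditions on $f$, they showed that $h(t)-c_0t$ is bounded if $\int x^2J<\infty$. If $J\asymp|x|^{-\gamma}$ at infinity, they showed that $c_0t-h(t)\asymp\ln t$ for $\gamma=3$, that $c_0t-h(t)\asymp t^{3-\gamma}$ for $2<\gamma<3$, and they found the order of $h(t)$ for $1<\gamma\le2$.
\item In \cite{DN2} they found the exact rate of acceleration when $J\sim b|x|^{-\gamma}$ with $1<\gamma\le 2$, and when $J\sim b|x|^{-1}(\ln|x|)^{-k}$ with $k>1$.
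\end{itemize}
See \cite{Du} for an exposition, and \cite{ChDN} for the leading order of $h(t)$ with fractional diffusion. For local diffusion, Du, Matsuzawa and Zhou \cite{DMZ} proved that $h(t)-c_0t$ converges and that $u$ approaches the semi-wave. We know of no such result for \eqref{main}, even for compactly supported $J$.

To state our first theorem, let $\phi^c$, for $c>0$, be the maximal solution (possibly zero) of
\begin{equation}\label{sw}
c\phi'+d(J*\phi-\phi)+f(\phi)=0\ \text{ in }(-\infty,0),\qquad \phi=0\ \text{ in }[0,\infty),
\end{equation}
among continuous functions with values in $[0,1]$. Put
\[
M_\ell(c)=\mu\int_0^\ell a(z)\phi^c(-z)\,dz,\qquad M=M_\infty .
\]
We show in Section 2 that if {\bf (J1)} holds and spreading happens, then the equations
\begin{equation}\label{speeds}
c_0=M(c_0),\qquad c(\ell)=M_\ell(c(\ell))\quad(\ell>0)
\end{equation}
have unique positive solutions, that $\phi^{c_0}(-\infty)=1$, and that $M'(c_0)\le0$ exists. Thus $c(\ell)$ is the speed sustained by a population range of length $\ell$.

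\begin{theorem}\label{thm1}
Suppose that {\bf (J)}, {\bf (J1)} and {\bf (F)} hold and spreading happens. Let $H$ solve $H'=c(2H)$, $H(0)=1$. Then the following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] $h(t)-H(t)$ and $g(t)+H(t)$ have finite limits, $h'(t)\to c_0$, $g'(t)\to-c_0$, and
\[
\sup_{x\ge0}|u(t,x)-\phi^{c_0}(x-h(t))|+\sup_{x\le0}|u(t,x)-\phi^{c_0}(g(t)-x)|\to0 .
\]
\item[(ii)] If $\int x^2J<\infty$, then $h(t)-c_0t$ and $g(t)+c_0t$ have finite limits.
\item[(iii)] If $\int x^2J=\infty$, then with $\kappa=\mu/(1-M'(c_0))$,
\[
c_0t-h(t)\sim c_0t+g(t)\sim\frac{\kappa}{2c_0}\int_0^{2c_0t}B(x)\,dx\to\infty .
\]
\end{itemize}
\end{theorem}

A rate of convergence is given in \eqref{rate}. If $J\sim b|x|^{-\gamma}$, part (iii) reads
\[
c_0t-h(t)\sim\frac{\kappa b}{4c_0}\ln t\quad(\gamma=3),\qquad
c_0t-h(t)\sim\frac{\kappa b\,(2c_0)^{2-\gamma}\,t^{3-\gamma}}{(\gamma-1)(\gamma-2)(3-\gamma)}\quad(2<\gamma<3).
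\]

Now suppose that {\bf (J1)} fails. Replacing $u$ by $1$ in the free boundary conditions suggests the \emph{flux law}
\begin{equation}\label{law}
h'(t)\sim-g'(t)\sim\mu A(L(t)),
\end{equation}
from which $h\sim-g\sim L/2$ and $\int_1^{L(t)}dx/A(x)\sim2\mu t$ follow. All the rates in \cite{DN2} agree with \eqref{law}, and one might expect it to hold for every kernel. It does not. Define
\[
p(y)=\int_y^{2y}J,\qquad S(\ell)=\sup_{0<y\le\ell}\frac{y}{\ln(1/p(y))},\qquad \Gamma=\limsup_{\ell\to\infty}\frac{A(\ell)}{S(\ell)}\in[0,\infty],
\]
the quotient in $S$ being $0$ when $p(y)=0$. The quantity $S(\ell)$ measures how fast the population can fill a range of length $\ell$.

\begin{theorem}\label{thm2}
Suppose that {\bf (J)} and {\bf (F+)} hold, {\bf (J1)} fails, and spreading happens.
\begin{itemize}
\item[(i)] If $\Gamma=0$, then \eqref{law} holds.
\item[(ii)] If $\mu\Gamma>40\,(2d+\sup_{v>0}f(v)/v)$, then \eqref{law} does not hold.
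\end{itemize}
\end{theorem}

So the flux law holds for all $\mu$ exactly when $\Gamma=0$. For example, $\Gamma=0$ if $\int J\ln(2+|x|)<\infty$ and $J\ge|x|^{-N}$ near infinity for some $N$, because then $S(\ell)\ge \ell/(C\ln\ell)$ and $A(\ell)=o(\ell/\ln\ell)$.

Recall that $J$ is regularly varying if it is positive near infinity and $J(kx)/J(x)\to k^{-\gamma}$ as $x\to\infty$, for some $\gamma$ and all $k>0$. For these kernels one formula gives the rate, whatever the value of $\Gamma$.

\begin{theorem}\label{thm3}
Suppose that {\bf (J)} and {\bf (F+)} hold, $f(v)\le rv$ for $v\ge0$, $J$ is regularly varying, {\bf (J1)} fails, and spreading happens. For $x\ge x_0$, with $x_0$ large, define $\tau(x),\lambda(x)>0$ by
\[
\tau(x)=\frac1r\ln\frac1{xJ(x)},\qquad \lambda(x)\,e^{\lambda(x)\tau(x)}=\frac{2\mu A(x)}{x}.
\]
Then $h\sim-g\sim L/2$ and $\displaystyle\int_{x_0}^{L(t)}\frac{dx}{x\lambda(x)}\sim t$ as $t\to\infty$.
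\end{theorem}

For instance, let $J(x)\sim b\,[x\ln x\,(\ln\ln x)^k]^{-1}$ as $x\to+\infty$, with $k>1$. Then $A(\ell)/S(\ell)\sim\frac b{k-1}(\ln\ln\ell)^{2-k}$. With $W_0$ the inverse of $s\mapsto se^s$ on $(0,\infty)$, Theorem \ref{thm3} gives
\[
\ln h(t)\sim
\begin{cases}
\frac{2\mu b}{k-1}\,t\,(\ln t)^{1-k}, & k>2,\\
r\,W_0(2\mu b/r)\,t/\ln t, & k=2,\\
(2-k)\,r\,t\,(\ln\ln t)/\ln t, & 1<k<2.
\end{cases}
\]
In the last case the flux law predicts the wrong order even for $\ln h$, and the true rate depends on $f'(0)$ but not on $\mu$. We do not determine the rate for kernels with $\Gamma>0$ that are not regularly varying, and we do not treat acceleration when $f'(0)\le0$.

Several of our tools are borrowed. The integral operator in Section 2 is that of \cite{DLZ}, and the comparison of a solution with its own translate is in the spirit of Weinberger \cite{W}. The barriers and the squeezing in Section 3 descend from Fife and McLeod \cite{FM} and Chen \cite{Chen}. The difference here is that the contraction comes from a differential inequality for the free boundaries, so that only linearly moving barriers are needed. Tent-shaped lower solutions were used for \eqref{main} in \cite{DN1,DN2}, and growth from a small seed left by a long jump is familiar from the Cauchy problem \cite{G}.

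The paper is arranged as follows. Section 2 studies $\phi^c$ and solves \eqref{speeds}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively.

\section{Semi-waves and their dependence on the speed}

The aim of this section is to justify \eqref{speeds} and to obtain the properties of $\phi^c$ needed later. We put $f(v)=f'(0)v$ for $v<0$, write $\cD w=d(J*w-w)$, and denote the supremum norm by $\|\cdot\|$. The letter $C$ stands for positive constants that may change from line to line.

\subsection{Comparison arguments}
The following is a variant of \cite[Lemma 2.2]{CDLL} that does not require continuity in $x$.

\begin{lemma}\label{MP}
Let $\Omega(t)$, $s\le t\le s'$, be a nondecreasing family of bounded open intervals with continuous end points. Let $w$ be bounded, measurable, and Lipschitz in $t$ while $x\in\overline{\Omega(t)}$. Suppose that $w_t\ge\cD w+kw$ for $x\in\Omega(t)$, with $k$ bounded, and that $w\ge0$ for $t=s$ and for $x\notin\Omega(t)$. Then $w\ge0$.
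\end{lemma}

\begin{proof}
After multiplying $w$ by $e^{Ct}$ we may assume $k\ge d$. Integrating from the time at which $x$ enters $\overline\Omega$, we find that $N(t)=\sup_{[s,t]\times\R}\max\{-w,0\}$ satisfies $N(t)\le C\int_s^tN$. So $N=0$.
\end{proof}

Comparison with $v'=f(v)$ gives, for some $\beta_0>0$,
\begin{equation}\label{ub}
0\le u\le1+Ce^{-\beta_0t}.
\end{equation}
We also use once the comparison principle for \eqref{main} (\cite[Theorem 3.1]{CDLL}, \cite[Theorem 1.3]{Du}): if the closed range of one solution initially lies in the open range of another, and its density is no larger, then both relations persist.

In the rest of this section and in Section 3 we assume {\bf (J1)}.

\subsection{The maximal solution}
Fix $\Lambda>0$ such that $F(v)=(\Lambda-d)v+f(v)$ is increasing on $[-1,1+\|u\|]$. Define
\[
\cT_c\varphi(x)=\int_0^{-x/c}e^{-\Lambda s}\,[dJ*\varphi+F(\varphi)](x+cs)\,ds\quad(x<0),\qquad \cT_c\varphi(x)=0\quad(x\ge0).
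\]
The operator $\cT_c$ preserves order, and its fixed points are the solutions of \eqref{sw}. If $\varphi\ge0$ is nonincreasing, then $\cT_c\varphi(x)$ is nonincreasing in $x$ and in $c$. The iterates $\cT_c^n\mathbf 1_{(-\infty,0)}$ decrease to a fixed point $\phi^c$, which is therefore nonincreasing in $x$ and in $c$. It is maximal in the following sense:
\begin{equation}\label{max}
\text{if $|\varphi|\le1$, $\varphi=0$ in $(0,\infty)$ and $\varphi\le\cT_c\varphi$, then }\varphi\le\phi^c.
\end{equation}
Each iterate is continuous in $c$. Hence $\phi^c(x)$ is upper semicontinuous in $c$ and, being nonincreasing, left continuous in $c$.

\begin{lemma}\label{prof}
If $\phi=\phi^c\not\equiv0$, then $\phi(-\infty)=1$, $\phi'(-\infty)=0$, $\phi'<0$ in $(-\infty,0]$, and $1-\phi\in L^1(-\infty,0)$.
\end{lemma}

\begin{proof}
Let $l=\phi(-\infty)>0$. By \eqref{sw}, $c\phi'\to-f(l)$ at $-\infty$, so $f(l)=0$ and $\phi'(-\infty)=0$. Since $J$ is even,
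\[
\int_{-R}^0(J*\phi-\phi)=\int_{-R}^0\int_{-\infty}^{-R}J(x-y)[\phi(y)-\phi(x)]\,dy\,dx-\int_0^Ra(z)\phi(-z)\,dz .
\]
The double integral lies between $0$ and $\int_0^Ra(z)[l-\phi(z-R)]\,dz$, which tends to $0$ as $R\to\infty$ by {\bf (J1)}. Integrating \eqref{sw}, we obtain
\[
\lim_{R\to\infty}\int_{-R}^0f(\phi)=cl+d\int_0^\infty a(z)\phi(-z)\,dz\in(0,\infty).
\]
Thus $l>\theta$, so $l=1$. As $f'(1)<0$, we also get $1-\phi\in L^1(-\infty,0)$.

Since $\phi$ is Lipschitz on $\R$, we may differentiate \eqref{sw}. The function $\psi=-\phi'\ge0$ is $C^1$ on $(-\infty,0]$, and $c\psi'+\cD\psi+f'(\phi)\psi=0$ there. At a zero $x_1<0$ of $\psi$ this gives $J*\psi(x_1)=0$, so $\psi=0$ near $x_1$. By connectedness, $\psi>0$ in $(-\infty,0)$. Finally $c\psi(0)=dJ*\phi(0)>0$.
\end{proof}

\subsection{Dependence on the speed}
Functions on $(-\infty,0]$ are extended by $0$. We write
\[
\cL_{c,\vartheta}w=cw'+\cD w+f'(\vartheta(x))w .
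\]

\begin{lemma}\label{Vlem}
Let $\phi=\phi^c\not\equiv0$. There exist $\delta,\beta>0$ and $V\in C^1((-\infty,0])$, with $V\ge1$, $V(-\infty)=1$ and $V'$ bounded, such that
\begin{equation}\label{V}
\cL_{c',\vartheta}V\le-3\beta V\ \text{ in }(-\infty,0)\quad\text{whenever }|c'-c|\le\delta,\ \|\vartheta-\phi\|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cL=\cL_{c,\phi}$ and $\psi=-\phi'$, so that $\cL\psi=0$. Choose $X>0$ with $f'(\phi)\le f'(1)/2$ in $(-\infty,-X]$. Let $\chi(x)=(x+X+1)_+^N$ for $x\le0$. For large $N$,
\[
\cL\chi\ge\Big(\frac{cN}{X+1}-d-\|f'(\phi)\|\Big)\chi\ge\chi .
\]
Take $k_1=\|f'(\phi)\|+1$ and $k_2$ with $k_2\psi\ge\chi$, and set $V=1+k_1(k_2\psi-\chi)$. Then $\cL V\le f'(\phi)-k_1\chi\le-\min\{1,|f'(1)|/2\}$. Since $V$ and $V'$ are bounded, \eqref{V} follows for small $\delta$ and $\beta$.
\end{proof}

\begin{lemma}\label{dep}
For each $x$, $\phi^c(x)$ is continuous in $c\in(0,\infty)$. If $\phi^c\not\equiv0$, the map $c'\mapsto\phi^{c'}\in L^\infty(\R)$ is Lipschitz near $c$ and differentiable at $c$.
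\end{lemma}

\begin{proof}
We already have left continuity, and right continuity is trivial where $\phi^c\equiv0$. Let $\phi=\phi^c\not\equiv0$, $c'=c+\epsilon$, $k=\|\phi'\|/(3\beta)$ and $\varphi=\phi-k\epsilon V$. For small $\epsilon>0$, the mean value theorem and \eqref{V} give
\[
c'\varphi'+\cD\varphi+f(\varphi)=\epsilon\phi'-k\epsilon\,\cL_{c',\vartheta}V\ge0,\qquad \varphi(0)<0 .
\]
Integration yields $\varphi\le\cT_{c'}\varphi$, so $\phi-k\epsilon V\le\phi^{c'}\le\phi$ by \eqref{max}. As $c'\uparrow c$, we have $0\le\phi^{c'}-\phi\le1-\phi$, and Dini's theorem gives uniform convergence. So $c'\mapsto\phi^{c'}$ is continuous at $c$ in $L^\infty$.

Let $w\in C^1((-\infty,0])$ satisfy $w(0)=w(-\infty)=0$, and let $c',\vartheta$ be as in \eqref{V}. If $w/V$ has a positive maximum $k'$, then $\cL_{c',\vartheta}(k'V-w)\ge0$ at the maximum point, so $3\beta k'\le\|\cL_{c',\vartheta}w\|$. The same applies to $-w$. Hence
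\begin{equation}\label{apriori}
\|w\|\le C\|\cL_{c',\vartheta}w\|.
\end{equation}
For $c',c''$ near $c$, the quotient $w=(\phi^{c''}-\phi^{c'})/(c''-c')$ solves $\cL_{c',\vartheta}w=-(\phi^{c''})'$, with $\vartheta$ between $\phi^{c'}$ and $\phi^{c''}$. The right side is bounded by \eqref{sw}, so \eqref{apriori} gives the Lipschitz bound. Now take $c'=c$ and let $c''\to c$. Then $\cL_{c,\phi}w\to-\phi'$ uniformly, and by \eqref{apriori} the quotients form a Cauchy family.
\end{proof}

\subsection{Spreading implies the existence of semi-waves}

\begin{lemma}\label{exist}
If spreading happens, then $\phi^c\not\equiv0$ for some $c>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\limsup L(t)/t>0$.} Suppose that $L(t)=o(t)$. Fix a large $t$. By \eqref{ub}, with $\epsilon=Ce^{-\beta_0t/2}$, the function $z=1+\epsilon-u$ is nonnegative on $[t/2,t]\times\R$. Outside the population range $z\ge1$. Inside it, $z_t\ge dJ*z-Cz$, because $f(1+\epsilon)\le0$.

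Fix $\delta_1>0$ with $a(\delta_1)>0$, and let $k=e^{-C}\min\{1,da(\delta_1)\}$. Integration over unit time intervals shows the following: if $z\ge\eta$ on $[s,t]\times[x_1,\infty)$, where $s\ge t/2$ and $\eta\le1$, then $z\ge k\eta$ on $[s+1,t]\times[x_1-\delta_1,\infty)$. Start from $s=t/2$, $x_1=h(t)$, $\eta=1$, and apply this $n=\lceil L(t)/\delta_1\rceil=o(t)$ times. We get $z(t,\cdot)\ge k^n>\epsilon$ on $[g(t),h(t)]$, that is, $\max u(t,\cdot)<1$.

As spreading happens, there is $T>0$ with $u(t+T,x+1)>u(t,x)$ on $[g(t),h(t)]$. The comparison principle gives $h(s+T)>h(s)+1$ for all $s\ge t$. This contradicts $L(t)=o(t)$.

\emph{Step 2.} By symmetry we may assume $\limsup h(t)/t>c$ for some $c>0$. Put
\[
\bar h(t)=\max_{0\le s\le t}\,[h(s)+c(t-s)],\qquad \Psi_T(z)=\sup\{u(t,x):t\ge T,\ x\ge\bar h(t)+z\}.
\]
Let $\Psi=\lim_{T\to\infty}\Psi_T$. Then $0\le\Psi\le1$, and $\Psi=0$ in $[0,\infty)$.

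Let $z<0$, $t\ge T-z/c$ and $x\ge\bar h(t)+z$. For $0\le s\le-z/c$ we have $x\ge\bar h(t-s)+z+cs$; in particular $u(t+z/c,x)=0$. Since $u_t+\Lambda u\le dJ*u+F(u)$ on all of $\R$,
\[
u(t,x)\le\int_0^{-z/c}e^{-\Lambda s}[dJ*u+F(u)](t-s,x)\,ds\le\cT_c\Psi_T(z).
\]
Letting $T\to\infty$ we get $\Psi\le\cT_c\Psi$, so $\Psi\le\phi^c$ by \eqref{max}. At the first time $t_n$ when $h(t)-ct$ reaches a large integer $n$, we have $\bar h(t_n)=h(t_n)$ and $h'(t_n)\ge c$. Therefore
\[
c\le\limsup_{n\to\infty} h'(t_n)\le\mu\int_0^\infty a(z)\Psi(-z)\,dz\le M(c),
\]
and so $\phi^c\not\equiv0$.
\end{proof}

\begin{lemma}\label{cell}
If spreading happens, then the equations \eqref{speeds} have unique positive solutions, $\phi^{c_0}\not\equiv0$, $M'(c_0)\le0$ exists, and
\begin{gather}
0\le c(\ell')-c(\ell)\le\mu a(\ell)(\ell'-\ell)\quad\text{for }\ell'\ge\ell,\label{clip}\\
c_0-c(\ell)=(\kappa+o(1))B(\ell)\quad\text{as }\ell\to\infty.\label{casy}
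\end{gather}
\end{lemma}

\begin{proof}
By the preceding lemmas, $M$ and $M_\ell$ are continuous, nonincreasing, and positive for small $c$. This gives existence and uniqueness, and $M(c_0)>0$ forces $\phi^{c_0}\not\equiv0$. Lemma \ref{dep} gives $M'(c_0)$. Since $c-M_\ell(c)$ increases with slope at least $1$, we obtain \eqref{clip} and $0\le c_0-c(\ell)\le\mu B(\ell)$. Finally,
\[
M(c(\ell))-c(\ell)=\mu\int_\ell^\infty a(z)\phi^{c(\ell)}(-z)\,dz=(\mu+o(1))B(\ell),
\]
and the left side equals $(1-M'(c_0)+o(1))(c_0-c(\ell))$.
\end{proof}

\section{Spreading profile of \eqref{main}}

Here we prove Theorem \ref{thm1}, whose hypotheses are in force throughout the section. Let $\phi_0=\phi^{c_0}$, and let $V,\delta,\beta$ be given by Lemma \ref{Vlem} for $c=c_0$. Fix $c_1\in[3c_0/4,c_0)$ such that $c_0-c_1\le\delta$, $\|\phi^{c_1}-\phi_0\|\le\delta/2$, and $c\mapsto\phi^c$ is Lipschitz on $[c_1,c_0]$. For $c$ in this interval, $\phi^c\ge\phi_0$ and $|(\phi^c)'|\le C$. The function
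\[
\omega(z)=a(z)+1-\phi_0(-z)
\]
is nonincreasing and, by Lemma \ref{prof}, integrable on $(0,\infty)$.

Write $\bh=(h_1,h_2)=(h,-g)$. For $\xi=(\xi_1,\xi_2)$ with positive entries, set
\[
\varphi[\xi](x)=\begin{cases}\varphi(x-\xi_1),&x\ge0,\\ \varphi(-x-\xi_2),&x<0.\end{cases}
\]
Inequalities between pairs, and sums of pairs and scalars, are meant componentwise, and $|\xi|=\max_i|\xi_i|$. Note that $\phi^c[\xi]$ is nondecreasing and uniformly Lipschitz in $\xi$.

\begin{lemma}\label{bar}
There are $q_0,R_0,C>0$ with the following property. Let $c\in[c_1,c_0]$, $\xi\ge R\ge R_0$, $q\in[0,q_0]$, $s,t\ge0$, and $\rho=C(qe^{-\beta t}+\omega(R/2))$.
\begin{itemize}
\item[(a)] If $\bh(s+t')\le\xi+ct'$ for $t'\in[0,t]$ and $u(s,\cdot)\le\phi^c[\xi]+q$, then $u(s+t,\cdot)\le\phi^c[\xi+ct]+\rho$.
\item[(b)] If $\bh(s+t')\ge\xi+ct'$ for $t'\in[0,t]$ and $u(s,\cdot)\ge\phi^c[\xi]-q$, then $u(s+t,\cdot)\ge\phi^c[\xi+ct]-\rho$.
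\end{itemize}
\end{lemma}

\begin{proof}
Let $U=\phi^c[\xi+ct]$, $W=V[\xi+ct]$, $\eta=qe^{-\beta t}+d\omega(R/2)/\beta$ and $Z_\pm=U\pm\eta W$. Choose $q_0$ small and $R_0$ large, so that $\eta\|V\|\le\delta/2$.

Consider $0\le x<\xi_1+ct$; the case $-\xi_2-ct<x<0$ is symmetric. The function $|U-\phi^c(\cdot-\xi_1-ct)|$ vanishes on $[0,\infty)$, is at most $1-\phi_0(-R/2)$ on $[-R/2,0)$, and is at most $1$ elsewhere. Hence, by \eqref{sw},
\[
|U_t-\cD U-f(U)|\le d\omega(R/2).
\]
In the same way, $V(-\infty)=1$ implies that $J*(W-V(\cdot-\xi_1-ct))(x)\to0$ uniformly as $R\to\infty$. After increasing $R_0$, \eqref{V} therefore gives $W_t-\cD W-f'(\vartheta)W\ge2\beta W$ for $\vartheta$ between $Z_-$ and $Z_+$. Since $W\ge1$ and $\eta'\ge-\beta\eta$,
\[
\pm\big(\partial_tZ_\pm-\cD Z_\pm-f(Z_\pm)\big)\ge(\eta'+2\beta\eta)W-d\omega(R/2)\ge0 .
\]
For (a), apply Lemma \ref{MP} to $Z_+-u(s+\cdot,\cdot)$ on the population range. For (b), apply it to $u(s+\cdot,\cdot)-Z_-$ on $(-\xi_2-ct',\xi_1+ct')$.
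\end{proof}

\begin{lemma}\label{flux}
Let $\ell\le L(t)$, $c=c(\ell)\ge c_1$, $\xi\ge R>0$, $\rho\ge0$ and $i\in\{1,2\}$.
\begin{itemize}
\item[(a)] If $\bh(t)\le\xi$ and $u(t,\cdot)\le\phi^c[\xi]+\rho$, then
\[
h_i'\le c+C\big(\xi_i-h_i+\rho+\omega(R)\big)+\mu a(\ell)(L(t)-\ell).
\]
\item[(b)] If $\bh(t)\ge\xi$ and $u(t,\cdot)\ge\phi^c[\xi]-\rho$, then
\[
h_i'\ge c-C(h_i-\xi_i+\rho)-C\min\{B(R),\,a(R)(1+|\bh-\xi|)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $i=1$. We have
\[
\mu\int_g^ha(h-x)\phi^c(x-h)\,dx=M_{L(t)}(c)\in[c,\ c+\mu a(\ell)(L(t)-\ell)].
\]
In case (a), $u\le\phi^c(x-h)+C(\xi_1-h)+\omega(R)+\rho$, and the claim follows from {\bf (J1)}. In case (b),
\[
u\ge\phi^c(x-h)-C(h-\xi_1)-\rho-\mathbf 1_{\{x<0\}}\big[1-\phi^c(-x-\xi_2)\big].
\]
The integral of $a(h-x)[1-\phi^c(-x-\xi_2)]$ over $(g,0)$ is at most $B(R)$. It is also at most $a(R)(\|1-\phi_0\|_{L^1(-\infty,0)}+h_2-\xi_2)$.
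\end{proof}

We call $(\xi^-,\xi^+,q)$ a \emph{trap} at time $s$ if $0\le q\le q_0/2$, $c=c(L(s))\ge c_1$, and
\[
0<\xi^-\le\bh(s)\le\xi^+,\qquad \phi^c[\xi^-]-q\le u(s,\cdot)\le\phi^c[\xi^+]+q .
\]
Its \emph{size} is $D=\Delta+Kq$, where $\Delta=|\xi^+-\xi^-|$ and $K$ is fixed in the next lemma. Define also
\[
\mathcal E(t)=\sum_{i=1}^2|h_i'(t)-c(L(t))|+\big\|u(t,\cdot)-\phi^{c(L(t))}[\bh(t)]\big\| .
\]

\begin{lemma}\label{step}
There are $K,T,R_1,C>0$ and $\sigma\in(0,1)$ with the following property. Given a trap at time $s$ with $\xi^-\ge2R$, where $R\ge R_1$, there is a trap at time $s+T$ with $\tilde\xi^-\ge\xi^-+c_0T/2$ and size
\[
\tilde D\le D-\frac\sigma2\min\{D,1\}+C\omega(R/2).
\]
If $D\le1$, then also $\mathcal E\le C(D+\omega(R/2))$ on $[s,s+T]$.
\end{lemma}

\begin{proof}
The constants will be chosen in the order $K,T,\sigma,R_1$. Constants $C,C_1,C_2$ do not depend on these choices, and $C_T$ depends on $K$ and $T$ only. Put $c=c(L(s))$, $m=\min\{\Delta,1\}$, $w=\omega(R/2)$ and $\varepsilon=a(R)+B(R)$. Assume $T\ge1$ and $R_1\ge R_0+c_0T$.

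\emph{Step 1: the free boundaries.} For $t\in[0,T]$ let $\eta_i(t)=h_i(s+t)-ct$ and
\[
\overline\xi_i(t)=\max\Big\{\xi_i^+,\max_{[0,t]}\eta_i\Big\},\qquad
\underline\xi_i(t)=\min\Big\{\xi_i^-,\min_{[0,t]}\eta_i\Big\}\ge R .
\]
As $0\le h_i'\le C$, we have $L(s+t)-L(s)\le CT$ and $\eta_i-\underline\xi_i\le\Delta+CT$. Considering $\Delta\le1$ and $\Delta>1$ separately, we see that
\[
\min\{B(R),a(R)(1+\Delta+CT)\}\le C_Tw+\varepsilon m .
\]
For each fixed $t$, apply Lemma \ref{bar} on $[0,t]$ with the constant pairs $\overline\xi(t)$ and $\underline\xi(t)$, and then Lemma \ref{flux} at time $s+t$ with $\ell=L(s)$. With $E=C_Tw+C\varepsilon m$ and $P(t)=\int_0^t(C_1qe^{-\beta t'}+E)\,dt'$, this gives
\begin{equation}\label{ode}
-C_1(\eta_i-\underline\xi_i)-P'\le\eta_i'\le C_1(\overline\xi_i-\eta_i)+P' .
\end{equation}
For almost every $t$, either $\overline\xi_i'=0$, or $\overline\xi_i=\eta_i$ and $\overline\xi_i'=\eta_i'$. Thus $\overline\xi_i'\le P'$, and $\overline\xi_i\le\xi_i^++P$. By \eqref{ode}, the function $y=\xi_i^++P-\eta_i$ satisfies $y'\ge-C_1y$, so
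\[
\eta_i(t)\le\xi_i^++P(T)-e^{-C_1T}(\xi_i^+-h_i(s)).
\]
Symmetrically, $\eta_i(t)\ge\xi_i^--P(T)+e^{-C_1T}(h_i(s)-\xi_i^-)$. For $0<\sigma\le e^{-C_1T}$ define
\[
\zeta_i^\pm=\xi_i^\pm\pm P(T)\mp\sigma\min\{|\xi_i^\pm-h_i(s)|,1\}.
\]
The two minima add up to at least $\min\{\xi_i^+-\xi_i^-,1\}$, and $x-\sigma\min\{x,1\}$ is increasing in $x$. Hence
\begin{equation}\label{zeta}
\zeta^-+ct\le\bh(s+t)\le\zeta^++ct\ \text{ on }[0,T],\qquad |\zeta^+-\zeta^-|\le\Delta-\sigma m+2P(T).
\end{equation}
Moreover $P(T)\le Cq+TE\le c_0T/4$, if first $T$ and then $R_1$ are large. In particular $\zeta^-\ge R$.

\emph{Step 2: the density.} Since $\zeta^+\ge\xi^+-\sigma m$ and $\zeta^-\le\xi^-+\sigma m$,
\[
\phi^c[\zeta^-]-(q+C\sigma m)\le u(s,\cdot)\le\phi^c[\zeta^+]+(q+C\sigma m).
\]
We require $C\sigma\le q_0/2$, where $C\ge1$. Then \eqref{zeta} and Lemma \ref{bar} give, for $t\in[0,T]$,
\begin{equation}\label{sand}
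\phi^c[\zeta^-+ct]-\rho(t)\le u(s+t,\cdot)\le\phi^c[\zeta^++ct]+\rho(t),
\end{equation}
with $\rho(t)=C(q+\sigma m)e^{-\beta t}+Cw$. By \eqref{clip},
\begin{equation}\label{drift}
|c(L(s+t))-c|+\|\phi^{c(L(s+t))}-\phi^c\|\le C_Tw .
\end{equation}

\emph{Step 3: the new trap.} Take $\tilde\xi^\pm=\zeta^\pm+cT$ and $\tilde q=\rho(T)+C_Tw$. Then $\tilde\xi^-\ge\xi^-+c_0T/2$, and for some $C_2\ge1$,
\[
\tilde q\le C_2e^{-\beta T}(q+\sigma m)+C_Tw,\qquad
\tilde\Delta\le\Delta-\sigma m+C_2q+C_T(w+\varepsilon m).
\]
Set $K=4C_2$. Fix $T$ so large that, in addition, $KC_2e^{-\beta T}\le1/4$, and then fix $\sigma$. Finally take $R_1$ so large that $\tilde q\le q_0/2$ and $C_T\varepsilon\le\sigma/4$. We obtain a trap at time $s+T$, with
\[
\tilde D\le D-\frac\sigma2m-\frac K2q+C_Tw\le D-\frac\sigma2\min\{D,1\}+C_Tw .
\]
If $D\le1$, then $|\zeta^+-\zeta^-|+\rho(t)\le C_T(D+w)$. The bound on $\mathcal E$ follows from \eqref{zeta}, \eqref{sand}, \eqref{drift}, and Lemma \ref{flux} with $\xi=\zeta^\pm+ct$.
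\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $X$ with $\phi_0(-X)\ge1-q_0/4$. Choose $s_0$ so large that $c(L(s_0))\ge c_1$, $u(s_0,\cdot)\le1+q_0/4$, $\bh(s_0)\ge 2R_1$, and $u(s_0,\cdot)\ge1-q_0/2$ on $[-2R_1,2R_1]$. Then $\xi^-=(2R_1,2R_1)$, $\xi^+=\bh(s_0)+X$ and $q=q_0/2$ form a trap at time $s_0$. Lemma \ref{step} produces traps at the times $s_0+nT$, whose sizes satisfy
\[
D_{n+1}\le D_n-\frac\sigma2\min\{D_n,1\}+Cw_n,\qquad w_n=\omega(nc_0T/8).
\]
Once $Cw_n\le\sigma/4$, the size drops by at least $\sigma/4$ at each step until it is at most $1$, and it then stays at most $1$. From then on $D_{n+1}\le(1-\sigma/2)D_n+Cw_n$. Iterating this inequality and using the monotonicity of $\omega$, we find $\nu>0$ such that
\begin{equation}\label{rate}
\mathcal E(t)\le C\big(e^{-\nu t}+\omega(\nu t)\big)\quad\text{for all large }t.
\end{equation}
Thus $\mathcal E$ tends to $0$ and is integrable at infinity. As $c(L(t))\to c_0$, this proves the assertions of (i) on $h'$, $g'$ and $u$.

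Let $\Theta(\ell)=\int_2^\ell dx/(2c(x))$, so that $\Theta(2H(t))=t$. The derivatives of $\Theta(L(t))-t$ and of $h+g$ are $O(\mathcal E)$, so both functions converge. Since $\Theta'\to1/(2c_0)$, the difference $L-2H$ converges too. This completes (i).

Finally,
\[
c_0t-H(t)=\int_2^{2H(t)}\frac{c_0-c(x)}{2c(x)}\,dx-1,\qquad \int_0^\infty B=\frac12\int_0^\infty x^2J .
\]
Parts (ii) and (iii) now follow from \eqref{casy}. In (iii) we use $H(t)\sim c_0t$ and the concavity of $R\mapsto\int_0^RB$.
\end{proof}

\section{Accelerating spreading of \eqref{main}}

In this section and the next, {\bf (F+)} holds, {\bf (J1)} fails, and spreading happens. The function $A$ is concave and subadditive, $A(\infty)=\infty$, $A(x)/x$ decreases to $0$, and $xa(x)\le A(x)$. We keep the notation $(h_1,h_2)=(h,-g)$. By \eqref{ub},
\begin{equation}\label{up}
h_i'(t)\le(\mu+o(1))A(L(t)).
\end{equation}
Fix $\epsilon\in(0,1/4)$. The constants below may depend on it.

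\begin{lemma}\label{grow}
There are $m,C>0$ such that, if $u(s,\cdot)\ge\eta$ on $[x-m,x+m]$ with $0<\eta\le1/2$, then
\[
u(t,x)\ge1-\epsilon\quad\text{for all }t\ge s+\frac{1+\epsilon}r\ln\frac1\eta+C .
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so small that $k(v)=\inf_{0<v'\le v}f(v')/v'-d\delta$ satisfies $k(1-\epsilon)>0$ and $k(0+)>r/(1+\epsilon)$. Choose $X$ with $\int_{-X}^XJ\ge1-\delta/2$, then $m\ge4X/\delta$, and let $\varphi(y)=(1-|y|/m)_+$.

We have $J*\varphi\ge(1-\delta)\varphi$. For $|y|\ge X$ this holds because $J$ is even and $\varphi$ is convex on $[y-X,y+X]$. For $|y|<X$ it holds because $\varphi\ge1-\delta/2$ on that interval.

Let $v(s)=\eta$ and $v'=k(v)v$ until $v$ reaches $1-\epsilon$, and keep $v$ constant afterwards. Then $Z=v(t)\varphi(\cdot-x)$ satisfies $Z_t\le\cD Z+f(Z)$, and $u\ge Z$ by Lemma \ref{MP}. The value $1-\epsilon$ is reached after the time $\int_\eta^{1-\epsilon}dv/(vk(v))\le\frac{1+\epsilon}r\ln\frac1\eta+C$.
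\end{proof}

For large $s$, let $I(s)=[-b_2(s),b_1(s)]$ be the component containing $0$ of the set
\[
\{x:\ u(t,x)\ge1-\epsilon\text{ for all }t\ge s\}.
\]
These intervals increase to $\R$, and $b_i\le h_i$.

\begin{lemma}\label{adv}
There is $C_3>0$ such that, if $y\ge2m$, $p(y)>0$, $|I(s)|\ge3y$ and $T_y=C_3\ln(1/p(y))$, then
\[
b_i(s+T_y)\ge\min\{b_i(s)+y/2,\ h_i(s)-m\},\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Let $b_1(s)\le x\le\min\{b_1(s)+y/2,h(s)-m\}$ and $|x'-x|\le m$. Then $x'\in[g(s),h(s)]$ and $[x'-2y,x'-y]\subset I(s)$. So $u_t\ge\frac d2p(y)-Cu$ at $x'$ for $t>s$, which gives $u(s+1,x')\ge p(y)/C$. Now apply Lemma \ref{grow}, noting that $\ln(1/p(y))\ge\ln2$. The case $i=2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
We put $T_y=\infty$ if $p(y)=0$. Since $\Gamma=0$ and $A(\ell)\le NA(\ell/N)$, for every $N\ge1$ and all large $\ell$,
\begin{equation}\label{good}
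\text{there is $y\in(0,\ell/N]$ with }y\ge NA(\ell)T_y .
\end{equation}
Such a $y$ exceeds $2m$ when $\ell$ is large, because $A(\ell)\to\infty$.

\emph{Step 1: $L(t)\le8|I(t)|$ for large $t$.} Fix $N\ge3$ with $e^{12\mu/N}\le3/2$. Take $t_0$ large, and let $\ell_j=2^j|I(t_0)|$. Given $t_j$ with $|I(t_j)|\ge\ell_j$, let $t_j'\ge t_j$ be the first time at which $L\ge4\ell_j$. Take $y$ from \eqref{good} with $\ell=\ell_j$, and set $t_{j+1}=t_j'+\lceil2\ell_j/y\rceil T_y$.

By Lemma \ref{adv}, after each step of length $T_y$ either $|I|$ has grown by at least $y/2$, or $|I|\ge4\ell_j-2m$. Hence $|I(t_{j+1})|\ge\ell_{j+1}$. Also $t_{j+1}-t_j'\le3\ell_j/(NA(\ell_j))$, and on this time interval $L'/L\le4\mu A(\ell_j)/\ell_j$ by \eqref{up}. Thus $L(t_{j+1})\le\frac32L(t_j')$, that is,
\[
\frac{L(t_{j+1})}{\ell_{j+1}}\le\frac34\max\Big\{\frac{L(t_j)}{\ell_j},4\Big\}.
\]
So $L(t_j)\le4\ell_j$ for large $j$. For $t\in[t_j,t_{j+1}]$ we then have $L(t)\le8\ell_j\le8|I(t)|$.

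\emph{Step 2: the gaps $G_i=h_i-b_i$.} Fix any $N\ge20$ and let $t$ be large. Put $\ell=L(t)$ and $c=2\mu A(\ell)$, and define $s$ by $L(s)=\ell/2$. On $[s,t]$ we have $h_i'\le c$ and $|I|\ge\ell/16$. In particular $t-s\ge\ell/(4c)$.

Let $y$ be the \emph{smallest} positive number with $y\ge NcT_y$. By \eqref{good}, applied with a larger constant, it exists and $2m\le y\le\ell/48$. Lemma \ref{adv} gives, for $s\le s'\le t-T_y$,
\[
G_i(s'+T_y)\le\max\{G_i(s')-y/2,\,m\}+cT_y\le\max\{G_i(s')-y/4,\ m+cT_y\}.
\]
For $n=\lceil4\ell/y\rceil$ we have $nT_y\le5\ell/(Nc)\le t-s$. Starting at time $t-nT_y$, when $G_i\le\ell$, we conclude that
\[
G_i(t)\le m+cT_y\le m+y/N .
\]
Since $A(z)=\int_0^\infty\min\{x,z\}J(x)\,dx$ and $ya(y)\le A(\ell)$, it follows that
\begin{equation}\label{AG}
A(G_i(t))\le A(m)+\int_0^yxJ(x)\,dx+\frac{A(\ell)}N .
\end{equation}
By the minimality of $y$, $p(y')\le e^{-y'/(C_3Nc)}$ for $y'<y$. Fix $P>0$ and sum over those $y'=2^{-k}y$, $k\ge1$, that satisfy $y'\ge Pc$:
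\[
\int_0^yxJ\le\int_0^{2Pc}xJ+\sum2y'p(y')\le A(2Pc)+4C_3Nc\,e^{-P/(2C_3N)} .
\]
As $t\to\infty$, $c\to\infty$ and so $A(2Pc)=o(c)$. Since $P$ is arbitrary, the integral in \eqref{AG} is $o(A(\ell))$. Since $N$ is arbitrary, $A(G_i(t))=o(A(L(t)))$.

\emph{Step 3.} By subadditivity,
\[
h'\ge\mu(1-\epsilon)\int_{I(t)}a(h-x)\,dx\ge\mu(1-\epsilon)\big[A(L)-A(G_1)-A(G_2)\big],
\]
and likewise for $-g'$. As $\epsilon$ is arbitrary, this and \eqref{up} prove \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $k=2d+\sup_{v>0}f(v)/v$, and choose $\Gamma_1<\Gamma$ with $\mu\Gamma_1>40k$. Let $\ell\to\infty$ along a sequence on which $S=S(\ell)\le A(\ell)/\Gamma_1$; then $S=o(\ell)$. Define $s<t$ by $L(s)=\ell/2$ and $L(t)=\ell$. Suppose that \eqref{law} holds. Since $A(\ell/2)\ge A(\ell)/2$, for large $\ell$ we have
\[
t-s\le\frac{\ell}{\mu A(\ell)}\le\frac{\ell}{\mu\Gamma_1S},\qquad h(t)-h(s)\sim\frac\ell4 .
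\]
By the definition of $S$, $p(y)\le e^{-y/S}$ for $y\le\ell$. Splitting the integral at the points $2^jS$ gives
\[
\int_{-\ell}^\ell J(x)e^{x/(4S)}\,dx\le e^{1/4}+\sum_{j\ge0}e^{-2^{j-1}}\le3 .
\]
Up to time $t$, any two points of the population range are at most $\ell$ apart. Therefore the function
\[
2\exp\Big(k(t'-s)-\frac{x-h(s)}{4S}\Big),
\]
restricted to $[g(t'),h(t')]$, is an upper solution for $t'\in[s,t]$. By Lemma \ref{MP} it dominates $u$. For $x\ge h(t)-\ell/8$ and large $\ell$ we have $x-h(s)\ge\ell/10$, so
\[
u(t,x)\le2\exp\Big(-\frac\ell S\Big[\frac1{40}-\frac k{\mu\Gamma_1}\Big]\Big)\to0 .
\]
It follows that
\[
h'(t)\le\mu[A(\ell)-A(\ell/8)]+o(A(\ell))\le\Big(\frac78+o(1)\Big)\mu A(\ell),
\]
which contradicts \eqref{law}.
\end{proof}

\section{Regularly varying kernels}

This section is devoted to Theorem \ref{thm3}. Let $-\gamma$ be the index of $J$. Since $J$ is integrable and {\bf (J1)} fails, $1\le\gamma\le2$. The facts on regular variation used below can be found in \cite[Sections 1.3 and 1.5]{BGT}.

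If $\gamma>1$, then $A$ is regularly varying of index $2-\gamma<1$, $p(x)\asymp xJ(x)$, and $\tau(x)\asymp\ln x$. Hence $\Gamma=0$, $\lambda\tau\to0$ and $x\lambda(x)\sim2\mu A(x)$. In this case Theorem \ref{thm3} follows from Theorem \ref{thm2}(i).

From now on $\gamma=1$. Then $j(x)=xJ(x)=e^{-r\tau(x)}$ and $a(x)$ are slowly varying and tend to $0$, and $\tau(x)=o(\ln x)$. For a fixed large $X$, as $x\to\infty$,
\[
A(x)\sim xa(x),\qquad \int_0^xyJ(y)\,dy\sim xj(x),\qquad \min_{[X,x]}J\sim J(x).
\]
Potter's bound gives
\begin{equation}\label{potter}
r|\tau(x)-\tau(y)|\le1+|\ln(x/y)|\quad\text{for }x,y\ge X .
\end{equation}
By \eqref{up}, $L'/L\to0$. Given $t$, we write $\ell=L(t)$, $\tau=\tau(\ell)$, $\lambda=\lambda(\ell)$ and $\mathcal M(t)=\int u(t,x)\,dx$.

\begin{lemma}\label{frozen}
As $t\to\infty$, uniformly for $x\in[L(t-2\tau),\ell]$,
\[
\ln(\ell/x)=o(\tau),\qquad \tau(x)\sim\tau,\qquad a(x)\sim a(\ell),\qquad \lambda(x)\sim\lambda .
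\]
\end{lemma}

\begin{proof}
First let $x\in[\ell e^{-9\mu a(\ell)\tau},\ell]$. Then $\ln(\ell/x)=o(\tau)=o(\ln\ell)$, so $x\to\infty$, and $\tau(x)\sim\tau$ by \eqref{potter}. Consequently
\[
0\le a(x)-a(\ell)=\int_x^\ell j(y)\,\frac{dy}y\le9\mu a(\ell)\,\tau e^{-r\tau/2}=o(a(\ell)).
\]
Since $\lambda(x)\tau(x)=W_0(2\mu\tau(x)A(x)/x)$ and $0<sW_0'(s)/W_0(s)<1$, we also get $\lambda(x)\sim\lambda$. While $L$ lies in this interval, \eqref{up} gives $L'/L\le3\mu a(\ell)$. So $L$ needs time at least $3\tau$ to cross the interval, which therefore contains $L(t-2\tau)$.
\end{proof}

\begin{lemma}\label{low}
For large $t$, $\mathcal M(t)\ge(1-2\epsilon)\,L(t-(1+2\epsilon)\tau)$.
\end{lemma}

\begin{proof}
Let $e(s)=\ln(L(s)/|I(s)|)\ge0$. For large $s$, $x\in[g(s),h(s)]$ and $t'\ge s$,
\[
J*u(t',x)\ge\frac12\big(|I(s)|-2X\big)\min_{[X,L(s)]}J\ge\frac18\exp\big(-r\tau(L(s))-e(s)\big).
\]
Up to a constant factor, this is also a lower bound for $u(s+1,x)$. By Lemma \ref{grow},
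\begin{equation}\label{fill}
I(s^*)\supset[g(s)+m,h(s)-m],\qquad s^*:=s+(1+\epsilon)\Big(\tau(L(s))+\frac{e(s)}r\Big)+C .
\end{equation}

We claim that $e(s)=o(\tau(L(s)))$. Take $s_0$ large, and let $s_{n+1}=s_n^*$, $\tau_n=\tau(L(s_n))$ and $e_n=e(s_n)$. Then $s_n,\tau_n\to\infty$. From $L'/L\to0$, \eqref{fill} and \eqref{potter},
\[
\ln\frac{L(s_{n+1})}{L(s_n)}+e_{n+1}+|\tau_{n+1}-\tau_n|=o(\tau_n+e_n).
\]
If $e_n>\tau_n$ for all large $n$, then $e_{n+1}=o(e_n)$, which is incompatible with $\tau_n\to\infty$. So $e_n\le\tau_n$ for some arbitrarily large $n$. For such $n$, the display gives $\tau_{n+1}\sim\tau_n$ and $e_{n+1}=o(\tau_{n+1})$, and by induction $e_n=o(\tau_n)$. For $s\in[s_n,s_{n+1}]$ we then have $e(s)\le e_n+\ln(L(s_{n+1})/L(s_n))=o(\tau_n)$ and $\tau(L(s))\sim\tau_n$. The claim follows.

Now take $s=t-(1+2\epsilon)\tau$. By the claim and Lemma \ref{frozen}, $s^*\le t$ for large $t$. Hence $\mathcal M(t)\ge(1-\epsilon)(L(s)-2m)$.
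\end{proof}

\begin{lemma}\label{high}
For large $t$, $\mathcal M(t)\le(1+3\epsilon)\,L(t-(1-\epsilon)\tau)$.
\end{lemma}

\begin{proof}
Let $s=t-(1-\epsilon)\tau$, let $\varrho(x)$ be the distance from $x$ to $[g(s),h(s)]$, and put $Q(t')=\int\varrho(x)u(t',x)\,dx$. Then $Q(s)=0$. Using $\varrho(x)\le\varrho(y)+|x-y|$ and $f(u)\le ru$, we get, for $t'\in[s,t]$,
\[
Q'\le rQ+d\,\mathcal M(t')\int_{-\ell}^\ell|y|J(y)\,dy\le rQ+C\ell^2e^{-r\tau}.
\]
So $Q(t)\le C\ell^2e^{-\epsilon r\tau}$, which is $o(L(s)^2)$ by Lemma \ref{frozen}. The mass of $u(t,\cdot)$ on $\{\varrho\ge\epsilon L(s)\}$ is therefore $o(L(s))$. By \eqref{ub}, the remaining mass is at most $(1+2\epsilon+o(1))L(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for $\gamma=1$]
Let $\bar u=\|u(t,\cdot)\|$, which tends to $1$. Since $a$ is nonincreasing,
\[
\mu a(\ell)\mathcal M(t)\le h_i'(t)\le\mu\bar u\,A(\mathcal M(t)/\bar u).
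\]
By Lemma \ref{low}, $L(t-2\tau)/4\le\mathcal M(t)/\bar u\le\ell$ for large $t$. By Lemma \ref{frozen} and the slow variation of $a$, it follows that
\[
h_i'(t)\sim\mu a(\ell)\mathcal M(t)\sim\tfrac12\lambda e^{\lambda\tau}\mathcal M(t),\qquad i=1,2.
\]
In particular $h\sim-g\sim L/2$.

Let $\Theta(t)=\int_{x_0}^{L(t)}dx/(x\lambda(x))$, so that $\Theta'=L'/(\ell\lambda)$. Apply Lemmas \ref{low} and \ref{high} with $\epsilon/4$ in place of $\epsilon$. For large $t$ they give
\begin{equation}\label{delay}
(1-\epsilon)e^{\lambda\tau}\frac{L(t-(1+\epsilon)\tau)}{L(t)}\le\Theta'(t)\le(1+\epsilon)e^{\lambda\tau}\frac{L(t-(1-\epsilon)\tau)}{L(t)} .
\end{equation}
By Lemma \ref{frozen}, uniformly for $t'\in[t-2\tau,t]$,
\begin{equation}\label{lnL}
\ln\frac{L(t)}{L(t')}=(1+o(1))\,\lambda\,[\Theta(t)-\Theta(t')].
\end{equation}

Suppose that $\Theta(t)-(1+2\epsilon)t$ is unbounded above. Then it attains its running maximum at arbitrarily large times $t$. At such a time $\Theta'(t)\ge1+2\epsilon$, and
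\[
\Theta(t)-\Theta(t-(1-\epsilon)\tau)\ge(1+2\epsilon)(1-\epsilon)\tau .
\]
As $(1+2\epsilon)(1-\epsilon)>1$, \eqref{lnL} gives $L(t-(1-\epsilon)\tau)\le e^{-\lambda\tau}L(t)$. Then \eqref{delay} gives $\Theta'(t)\le1+\epsilon$, a contradiction.

Similarly, suppose that $\Theta(t)-(1-2\epsilon)t$ is unbounded below. At its running minima $\Theta'(t)\le1-2\epsilon$. Since $(1-2\epsilon)(1+\epsilon)<1$, \eqref{lnL} gives $L(t-(1+\epsilon)\tau)\ge e^{-\lambda\tau}L(t)$ at such large times. Then \eqref{delay} gives $\Theta'(t)\ge1-\epsilon$, again a contradiction. As $\epsilon$ is arbitrary, $\Theta(t)\sim t$.
\end{proof}

\end{document}
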